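\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Theorem \ref{main}}
\newtheorem*{mainB}{Theorem \ref{general}}
\newtheorem*{mainC}{Theorem \ref{ring}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On the Cut Number and the Abelian Covers of a 3--manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harvey found closed 3--manifolds of every positive first Betti number whose infinite cyclic covers all have $\Z[t^{\pm1}]$--torsion first homology. For each $m\geq1$ we construct a closed hyperbolic 3--manifold with $H_1=\Z^m$ such that every infinite cyclic cover has the integral homology of a closed surface, and every finite abelian cover has first Betti number $m$ and cut number 1. This answers a question of Cochran and Masters. We also show that every finitely presented group is the quotient of a closed hyperbolic 3--manifold group by a map inducing an isomorphism on $H^1$ with all unitary coefficients.
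\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed 3--manifold; all our manifolds are connected and oriented. The \emph{cut number} $c(X)$ is the largest number of disjoint 2--sided surfaces along which $X$ can be cut without becoming disconnected. It equals the \emph{corank} of $\pi_1(X)$, the largest rank of a free quotient. Harvey showed that a large first Betti number does not force a large cut number. She deduced this from a statement about the covers $X_\phi$ given by epimorphisms $\phi\colon\pi_1(X)\to\Z$.

\begin{theorem}[Harvey {\cite[Theorem 3.1]{H}}]\label{harvey}
Every $m\geq1$ is the first Betti number of a closed 3--manifold $X$ for which all the $\Z[t^{\pm1}]$--modules $H_1(X_\phi)$ have rank zero.
\end{theorem}

This leaves room in two directions. A module of rank zero, such as $\Z[t^{\pm1}]/(3)$ or $\Z[t^{\pm1}]/(2t-1)$, can be infinitely generated as a group. Also, rank zero says that the Betti numbers of the finite cyclic covers belonging to $\phi$ are bounded, but not that they equal $m$. The second point is the subject of the following question.

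\begin{question}[Cochran--Masters {\cite[Question A]{CM}}]\label{cmq}
Is there an integer $m$ such that every closed atoroidal 3--manifold with $\beta_1\geq m$ has a finite abelian cover with larger first Betti number?
\end{question}

We settle both points with one family of examples, and the answer to Question \ref{cmq} is negative. Write $F(m)$ for the free group of rank $m$ and $G_k$ for the lower central series of a group $G=G_1$.

\begin{mainA}
For all $m,k\geq1$ there is a closed hyperbolic 3--manifold $X$, with fundamental group $G$, such that
\begin{enumerate}
\item $G/G_{k+1}\cong F(m)/F(m)_{k+1}$, and in particular $H_1(X)\cong\Z^m$;
\item every infinite cyclic cover of $X$ has the integral homology of a closed orientable surface;
\item every finite regular cover of $X$ whose deck group is nilpotent of class at most $k$ has first Betti number $m$ and cut number $1$.
\end{enumerate}
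\end{mainA}

Either of (2) and (3) implies Theorem \ref{harvey}. For Harvey's examples, $c(X)=1$ can be read from $G/G_4$ \cite[Proposition 3.3]{H}. By (1), ours cannot be told from a free group up to any chosen depth. Part (3) comes from a result that holds for all finitely presented groups.

\begin{mainB}
For every finitely presented group $\Gamma$ there are a closed hyperbolic 3--manifold $X$ and an epimorphism $f\colon\pi_1(X)\to\Gamma$ such that
\[
f^*\colon H^1(\Gamma;V)\to H^1(X;V)
\]
is an isomorphism for every unitary representation $V$ of $\Gamma$. If $H_1(\Gamma)$ is torsion-free, $f$ can also be taken to induce an isomorphism on integral first homology.
\end{mainB}

Thus the Betti numbers and coranks of all finite index subgroups of $\Gamma$ are reproduced by the covers of one 3--manifold (Corollary \ref{covers}). The case $\Gamma=\mathrm{SL}_3(\Z)$ gives a tower of hyperbolic rational homology spheres with a uniform spectral gap on both functions and 1--forms (Corollary \ref{gap}). A different argument shows that no condition on the cohomology ring can force a cut number greater than 1, or rescue Question \ref{cmq}.

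\begin{mainC}
Let $Y$ be any closed 3--manifold with $\beta_1(Y)=m\geq1$, and let $k\geq1$. There is a closed hyperbolic 3--manifold $X$, with the same integral cohomology ring and the same quotient $\pi_1/(\pi_1)_{k+1}$ as $Y$, all of whose finite abelian covers have first Betti number $m$ and cut number $1$.
\end{mainC}

Independently of Harvey, Sikora \cite{Si} proved that $c(X)\leq2$ when the cohomology ring is generic, and Leininger and Reid \cite{LR} found genus 2 bundles with $\beta_1=5$ and $c=1$. Corollary \ref{bundles} gives bundles with $c=1$ for every genus $g\geq2$ and every possible Betti number. Cochran and Masters showed that the integer in Question \ref{cmq} would have to be at least 4. Baik et al.\ \cite[Theorem 2]{B+} showed that, for fixed $d$ and $m\geq3$, a random manifold with Heegaard genus and Betti number $m$ gains no Betti number in abelian covers of degree at most $d$. The difficulty in Question \ref{cmq} is to treat all degrees at once. For finite $\Gamma$, the first assertion of Theorem \ref{general} is the theorem of Cooper and Long \cite{CL} that $\Gamma$ acts freely on a hyperbolic rational homology sphere; see also \cite{BP}.

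Like Harvey, we perform surgery along relators in a connected sum of copies of $S^1\times S^2$, and we use the fact that a matrix with definite symmetric part is nonsingular. Surgery with large coefficients was used by Zung \cite{Z} to obtain expansion. The relation between abelian covers and torsion points on subvarieties of tori, used in Section 4, is familiar from \cite{SA}.

\section{Cut Number and Unitary Cocycles}

Unitary representations may be infinite dimensional, and cohomology is unreduced. Call an epimorphism $f\colon G\to\Gamma$ \emph{tight} if $f^*\colon H^1(\Gamma;V)\to H^1(G;V)$ is an isomorphism for all unitary representations $V$ of $\Gamma$. Equivalently, for all such $V$, every cocycle $G\to V$ vanishes on $\ker f$.

\begin{proposition}\label{tight}
Let $f\colon G\to\Gamma$ be tight, with $G$ finitely generated. Let $H\leq\Gamma$ have finite index and put $P=f^{-1}(H)$. Then $\beta_1(P)=\beta_1(H)$, and every homomorphism from $P$ to a free group factors through $H$.
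\end{proposition}

\begin{proof}
A representation induced from a unitary one is unitary, so $P\to H$ is tight by Shapiro's lemma. Taking $V=\C$ gives the first assertion.

Let $h\colon P\to F(n)$ be onto and put $N=h(\ker f)$. Then $Q=F(n)/N$ is a quotient of $H$. Sending a word to the 1--chain it traces in the Cayley graph of $Q$ defines a cocycle $F(n)\to(\Z Q)^n\subset\ell^2(Q)^n$. By tightness its composition with $h$ vanishes on $\ker f$. So every loop in the Cayley graph is zero as a 1--chain. The graph is therefore a tree, and $N=1$.
\end{proof}

Hyperbolicity will come from the following result; see \cite[Proposition 1.3]{CM} and \cite[Section 4]{BW}.

\begin{proposition}[Kawauchi]\label{hyp}
For every closed 3--manifold $X$ there are a closed hyperbolic 3--manifold $X'$ and a degree one map $X'\to X$ whose pull-back over any cover of $X$ induces an isomorphism on integral homology.
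\end{proposition}

Using the universal cover we see that the kernel of $\pi_1(X')\to\pi_1(X)$ is perfect. It is therefore killed by every cocycle with values in a $\pi_1(X)$--module, and has no nontrivial homomorphism to a solvable or free group. It follows that all the other conclusions of Theorems \ref{main}, \ref{general} and \ref{ring} pass from $X$ to $X'$. We may thus ignore hyperbolicity in their proofs.

Given a based complex $Z$ and an epimorphism $\pi_1(Z)\to\Gamma$, let $\wt Z$ be the associated cover and $\wt *$ the preimage of the base point. Put $A(Z)=H_1(\wt Z,\wt *)$, a left $\Z\Gamma$--module. For a cell structure with one vertex it is the cokernel of $\partial_2$ in $\wt Z$. Hence the cocycles $\pi_1(Z)\to V$ form the group $\Hom_\Gamma(A(Z),V)$, and a presentation of $A(Z)$ specializes to one of the corresponding module for any quotient of $\Gamma$.

\begin{lemma}\label{surface}
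Let $X$ be a closed 3--manifold. If $H_1(X_\phi)$ is a finitely generated group, then $X_\phi$ has the integral homology of a closed orientable surface.
\end{lemma}

\begin{proof}
Let $\Bbbk$ be $\Z$ or $\Z/p$ with $p$ prime. The boundary map $H_1(X_\phi,\wt *;\Bbbk)\to\Bbbk[t^{\pm1}]$ has image $(t-1)$, and its kernel $H_1(X_\phi;\Bbbk)$ is a torsion module. Hence $H^1(X;\Bbbk[t^{\pm1}])\cong\Bbbk[t^{\pm1}]/(t-1)$, and Poincar\'e duality gives $H_2(X_\phi;\Bbbk)\cong\Bbbk$. By universal coefficients, $H_1(X_\phi)$ has no $p$--torsion for any $p$. Its rank is even, because the cup product on $H^1(X_\phi;\Q)$ is a nonsingular skew form by Milnor duality \cite{Mi}. Finally $H_3(X_\phi)=0$, since $X_\phi$ is not compact.
\end{proof}

\section{The Examples}

The manifolds in this section are obtained by surgery on a link that spells the relators of a group. We adjust the way the link clasps itself, first to control unitary cocycles and then to control the extreme coefficients of Alexander polynomials.

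\begin{theorem}\label{main}
For all $m,k\geq1$ there is a closed hyperbolic 3--manifold $X$, with fundamental group $G$, such that
\begin{enumerate}
\item $G/G_{k+1}\cong F(m)/F(m)_{k+1}$, and in particular $H_1(X)\cong\Z^m$;
\item every infinite cyclic cover of $X$ has the integral homology of a closed orientable surface;
\item every finite regular cover of $X$ whose deck group is nilpotent of class at most $k$ has first Betti number $m$ and cut number $1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{general}
For every finitely presented group $\Gamma$ there are a closed hyperbolic 3--manifold $X$ and a tight epimorphism $f\colon\pi_1(X)\to\Gamma$. If $H_1(\Gamma)$ is torsion-free, $f$ can also be taken to induce an isomorphism on integral first homology.
\end{theorem}

\begin{remark}
These statements are sharp in the following senses. If $\beta_1(X)=m\geq4$, the characters $\chi\in(\C^*)^m$ with $H^1(X;\C_\chi)\neq0$ form the zero set of the Alexander polynomial, and this set contains $1$ \cite[Section 6]{Su}. So ``unitary'' cannot be dropped, even for $\Gamma=\Z^4$. The zero set meets every 2--dimensional subtorus in an infinite set. So by \cite{DF} no $\Z^2$--cover of $X$ has finitely generated homology, and (2) is special to cyclic covers. Nor can (2) be improved to say that every $\phi$ fibers, since a hyperbolic manifold with $\beta_1\geq2$ has non-fibered primitive classes \cite{T}.
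\end{remark}

We give two consequences of Theorem \ref{general} before the proofs. The first is immediate from Proposition \ref{tight}.

\begin{corollary}\label{covers}
For every finite index subgroup $H\leq\Gamma$, the corresponding cover $X_H$ has $\beta_1(X_H)=\beta_1(H)$, and $c(X_H)$ is the corank of $H$.
\end{corollary}

The problem of finding hyperbolic 3--manifolds that are spectral expanders in all degrees is raised in \cite{AAGLZ}. Zung \cite{Z} constructed expanders without the requirement of hyperbolicity.

\begin{corollary}\label{gap}
There are a closed hyperbolic 3--manifold $X$, a tower of finite covers $X_n\to X$ of unbounded degree, and $\delta>0$ such that every eigenvalue of the Hodge Laplacian on 1--forms of every $X_n$ is at least $\delta$. In particular the $X_n$ are rational homology spheres, and their nonzero eigenvalues on functions are at least $\delta$.
\end{corollary}

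\begin{proof}
Apply Theorem \ref{general} to $\Gamma=\mathrm{SL}_3(\Z)$. This group has property (T), so its first cohomology vanishes with all unitary coefficients \cite[Theorem 2.12.4]{BHV}. Hence $H^1(X;V)=0$ for every unitary representation $V$ of $\Gamma$. Let $X_n$ correspond to the congruence subgroup $\Gamma(2^n)$, and take $V=\bigoplus_n\ell^2(\Gamma/\Gamma(2^n))$.

The cellular Laplacian $d_0d_0^*+d_1^*d_1$ on $C^1(X;V)$ is given by a matrix over $\Z\Gamma$. If it were not invertible, it would have a nonzero kernel with coefficients in a Hilbert ultrapower $V^\omega$. This would give a nonzero cocycle orthogonal to the coboundaries, although $H^1(X;V^\omega)=0$. So it is invertible. Consequently $H_1(X;V)=0$, and $H^2(X;V)=0$ by duality.

The $V$--valued forms $\alpha$ with $\alpha$ and $d\alpha$ locally $L^2$ give a fine resolution of the local system $V$. Thus the $L^2$ de Rham complex of $\bigsqcup X_n$ is exact in degrees 1 and 2. The differentials into and out of degree 1 then have closed range, and there are no harmonic 1--forms. So the Laplacian on 1--forms of $\bigsqcup X_n$ has a positive lower bound.
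\end{proof}

We now describe the surgery. Fix a presentation $\Gamma=\langle x_1,\dots,x_n\mid r_1,\dots,r_s\rangle$, and let $R=(\partial r_j/\partial x_i)$ be its $s\times n$ Fox matrix over $\Z\Gamma$. A bar denotes the involution $g\mapsto g^{-1}$ of $\Z\Gamma$, a star the conjugate transpose, and $\eps$ the augmentation. In a unitary representation, $R^*$ acts as the adjoint of $R$.

Let $X_0=\#^n(S^1\times S^2)$. Represent the $x_i$ by a wedge of circles $B\subset X_0$, dual to disjoint spheres $S_i$. Call a framed oriented link $L=L_1\cup\dots\cup L_s$ in $X_0-B$, with a base path for each component, a \emph{relator link} if $L_j$ represents $r_j$. Let $E$ be its exterior, $\mu_j$ and $\lambda_j$ its meridians and longitudes, and $X$ the result of surgery. The map $\pi_1(E)\to\Gamma$ kills $\mu_j$ and $\lambda_j$. It therefore induces an epimorphism $f\colon\pi_1(X)\to\Gamma$, whose kernel is normally generated by the $\mu_j$.

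\begin{lemma}\label{matrix}
There is an $s\times s$ matrix $K$ over $\Z\Gamma$ such that $A(X)$ is presented by the columns of generators $\mu=(\mu_j)$, $x=(x_i)$ and the relations
\begin{equation}\label{pres}
K\mu+Rx=0,\qquad R^*\mu=0.
\end{equation}
If $r_j$ and $r_l$ lie in the commutator subgroup of $F(n)$, then $\eps(K_{jl})=\eps(K_{lj})$. For every matrix $U$ over $\Z\Gamma$ and every diagonal integer matrix $D$, both of size $s\times s$, some relator link has matrix $K+U+U^*+D$.
\end{lemma}

\begin{proof}
Consider the exact sequence
\[
H_2(\wt X_0)\to H_2(\wt X_0,\wt E)\to A(E)\to A(X_0)\to0 .
\]
The module $A(X_0)$ is free on the lifts $\wt x_i$, which lie in $\wt E$. The module $H_2(\wt X_0,\wt E)$ is free on meridian disks of the lifts $\wt L_j$ given by the base paths. The module $H_2(\wt X_0)$ is generated by the lifts $\wt S_i$ dual to the $\wt x_i$. Since $\wt L_j$ is homologous to $\sum_iR_{ji}\wt x_i$, the intersection number of $g\wt L_j$ with $\wt S_i$ is the coefficient of $g^{-1}$ in $R_{ji}$. So $\wt S_i$ gives the relation $\sum_j\overline{R_{ji}}\,\mu_j=0$, and $A(E)=\langle\mu,x\mid R^*\mu=0\rangle$.

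Choose 2--chains $C_j$ in $\wt X_0$ with $\partial C_j=\wt\lambda_j-\sum_iR_{ji}\wt x_i$, and set
\[
K_{jl}=\sum_{g\in\Gamma}(C_j\cdot g\wt L_l)\,g .
\]
Removing meridian disks from $C_j$ shows that $\lambda=K\mu+Rx$ in $A(E)$. The surgery kills $\lambda$, which gives \eqref{pres}. If $L_j$ and $L_l$ are null-homologous in $X_0$, then $C_j$ projects to a chain bounded by $\lambda_j$. In that case $\eps(K_{jl})$ is an ordinary linking number, and is symmetric.

A twist in the framing of $L_j$ adds $\pm1$ to $K_{jj}$. Now push a finger of $L_j$ along an arc missing $B$, and pass it once through $L_l$. Given $g\in\Gamma$ and $\eta=\pm1$, we can do this so that $\wt L_j$ crosses $g\wt L_l$ with sign $\eta$. Extend the 2--chains by the track of the homotopy. The numbers $C_j\cdot g\wt L_l$ and $gC_l\cdot\wt L_j$ each change by $\eta$, since near the crossing these are the two ways to compute the change in a linking number. Thus $\eta g$ is added to $K_{jl}$ and $\eta g^{-1}$ to $K_{lj}$; the case $j=l$ is allowed. These moves realize every $U+U^*+D$.
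\end{proof}

The matrix $K$ need not be Hermitian. Call it \emph{positive} if $\re\langle Ky,y\rangle>0$ for every unitary representation $V$ of $\Gamma$ and every nonzero $y\in V^s$.

\begin{lemma}\label{positive}
If $K$ is positive, then $f$ is tight.
\end{lemma}

\begin{proof}
Let a cocycle take the values $y\in V^s$ on $\mu$ and $u\in V^n$ on $x$. By \eqref{pres},
\[
\langle Ky,y\rangle=-\langle Ru,y\rangle=-\langle u,R^*y\rangle=0 .
\]
Hence $y=0$. The cocycle then vanishes on the normal closure of the $\mu_j$, which is $\ker f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Large framings already make $K$ positive, but they can create torsion in $H_1(X)$, so we proceed more carefully. After Nielsen moves on the generators and relators, $\eps(R)$ is diagonal with positive entries $d_1,\dots,d_p$ followed by zeros. The block of $K_0=\eps(K)$ with indices $j,l>p$ is then symmetric. By Lemma \ref{matrix} we may add any symmetric integer matrix to $K$. We make this block the identity, and make the first $p$ diagonal entries so large that $K_0+K_0^T$ is positive definite. Then there is $\delta>0$ with $\re\langle K_0y,y\rangle\geq2\delta\|y\|^2$ for every $V$ and every $y\in V^s$.

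Put $\theta=\sum_i(2-x_i-x_i^{-1})$ and
\[
e(y)^2=\langle\theta y,y\rangle=\sum_i\|x_iy-y\|^2 .
\]
If $g\in\Gamma$ has word length $|g|$, then $\|gy-y\|\leq|g|\,e(y)$. The entries of $K-K_0$ are integer combinations of elements $g-1$. So $\|(K-K_0)y\|\leq Ce(y)$ for a constant $C$ independent of $V$. For an integer $N\geq C^2/(4\delta)$,
\[
\re\langle(K+N\theta I)y,y\rangle\geq2\delta\|y\|^2-Ce(y)\|y\|+Ne(y)^2\geq\delta\|y\|^2 .
\]
Take a relator link with matrix $K+N\theta I$. By Lemma \ref{positive}, $f$ is tight.

Since $\eps(\theta)=0$, the group $H_1(X)$ has relations $K_0\mu+\eps(R)x=0$ and $\eps(R)^T\mu=0$. If $H_1(\Gamma)$ is torsion-free, each $d_j$ is $1$, so the second set of relations kills $\mu_1,\dots,\mu_p$. The rows $j>p$ of the first set kill the other $\mu_j$. What remains is $\eps(R)x=0$, which presents $H_1(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
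Let $\Gamma=F(m)/F(m)_{k+1}$. Let $\Lambda=\Z[t_1^{\pm1},\dots,t_m^{\pm1}]$ be the group ring of its abelianization, $J$ the augmentation ideal, and $a$ the column with entries $a_i=t_i-1$. Put
\[
w=\prod_{i=1}^m\bigl(t_i-1+t_i^{-1}\bigr)-1 .
\]
Then $\overline w=w$ and $w\in J$, so $w=ba$ for some row $b\in\Lambda^m$. An epimorphism $\phi\colon\Z^m\to\Z$ gives a substitution $t_i\mapsto t^{n_i}$, which we denote by a superscript $\phi$. Let $|\phi|=\sum|n_i|$. The point of the definition of $w$ is that, for \emph{every} $\phi$, the highest and lowest terms of $w^\phi$ are $t^{|\phi|}$ and $t^{-|\phi|}$.

We first choose the presentation. Use the standard generators $x_1,\dots,x_m$ and one extra generator $x_0$. Take $r_1=x_0$, and let $r_2,\dots,r_q$ normally generate $F(m)_{k+1}$. In the $\Z^m$--cover of the presentation complex, the 1--cycles are the rows $(\rho_0,\dots,\rho_m)\in\Lambda^{m+1}$ with $\sum_{i\geq1}\rho_ia_i=0$. The first homology of this cover is $\Gamma'/\Gamma''$, which is annihilated by $J^k$ because $\Gamma_{k+1}=1$. The rows of the $m\times(m+1)$ matrix $(\,-a\mid wI-ab\,)$ are cycles. Therefore the rows of
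\[
Q=w^k\,(\,-a\mid wI-ab\,)
\]
are boundaries. Every boundary is the row of abelianized Fox derivatives of a product of conjugates of the $r_j^{\pm1}$. So we can add $m$ redundant relators whose Fox matrix maps to $Q$.

For $1\leq i\leq m$, let $Q_i$ be $Q$ with the column of $x_i$ deleted. Column operations using the first column remove the term $ab$, so
\begin{equation}\label{detQ}
\det Q_i=\pm\,a_i\,w^{km+m-1}.
\end{equation}

As $\eps(Q)=0$, the only nonzero entry of $\eps(R)$ is a $1$ in the upper left corner. The proof of Theorem \ref{general} thus applies to this presentation with no Nielsen moves. It gives a relator link with positive matrix $K$ and $H_1(X)\cong\Z^m$. For an integer $d\geq1$, let $v\in\Z\Gamma$ be a lift of $w^d$, and add $\overline vv$ to each of the first $q$ diagonal entries of $K$. Lemma \ref{matrix} permits this, since $\overline vv$ is an integer plus an element of the form $z+\overline z$. The new matrix is still positive and has the same augmentation. So for every $d$ the resulting manifold $X$ has $f$ tight and $H_1(X)\cong\Z^m$.

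The nilpotent group $G/G_{k+1}$ is generated by $m$ elements, because its abelianization is. So there are epimorphisms $\Gamma\to G/G_{k+1}\to\Gamma$, the second induced by $f$. Both are isomorphisms since $\Gamma$ is Hopfian, and this proves (1). Each cover in (3) therefore corresponds to a finite index subgroup of $\Gamma$. Such a subgroup is nilpotent with the same rational Malcev completion as $\Gamma$, so it has first Betti number $m$ and corank $1$. Proposition \ref{tight} now gives (3).

It remains to prove (2) for large $d$. Over $\Lambda$, the presentation \eqref{pres} has the matrix
\[
M=\begin{pmatrix}
K_{11}+w^{2d}I&K_{12}&R_1\\
K_{21}&K_{22}&Q\\
R_1^*&Q^*&0
\end{pmatrix}
\]
with diagonal blocks of sizes $q$, $m$, $m+1$. Only the term $w^{2d}I$ depends on $d$. For $1\leq i\leq m$, let $D_i$ be the principal minor obtained by deleting the row and column belonging to $x_i$. Then
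\begin{equation}\label{expand}
D_i=\sum_{j=0}^qc_{ij}\,w^{2dj},
\end{equation}
where the $c_{ij}\in\Lambda$ do not depend on $d$. By \eqref{detQ},
\[
c_{iq}=\det\begin{pmatrix}K_{22}&Q_i\\Q_i^*&0\end{pmatrix}
=\pm\,(2-t_i-t_i^{-1})\,w^{2(km+m-1)} .
\]
Fix $d$ so that every exponent of every variable in every $c_{ij}$ has absolute value at most $2d$. This choice does not involve $\phi$.

Given $\phi$, choose $i$ with $n_i\neq0$. After the substitution, the summands of \eqref{expand} with $j<q$ involve only powers $t^e$ with $|e|\leq2dq|\phi|$. The summand with $j=q$ has its highest term above this range and its lowest term below it, and both have coefficient $\pm1$. So the highest and lowest coefficients of $D_i^\phi$ are $\pm1$, and $\Z[t^{\pm1}]/(D_i^\phi)$ is a finitely generated group.

Let $A_\phi=H_1(X_\phi,\wt *)$, the module presented by $M^\phi$. The quotient $A_\phi/\langle x_i\rangle$ is a finitely generated module annihilated by $D_i^\phi$, so it is a finitely generated group. Now $H_1(X_\phi)$ is the kernel of the boundary map $A_\phi\to\Z[t^{\pm1}]$, which sends $x_i$ to $t^{n_i}-1\neq0$. Hence $H_1(X_\phi)$ meets $\langle x_i\rangle$ trivially and embeds in $A_\phi/\langle x_i\rangle$. Lemma \ref{surface} completes the proof.
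\end{proof}

\section{Examples with a Given Cohomology Ring}

We now replace $X_0$ by an arbitrary manifold. The presentation \eqref{pres} is no longer available. Instead we reduce the infinitely many abelian covers to finitely many.

\begin{theorem}\label{ring}
Let $Y$ be any closed 3--manifold with $\beta_1(Y)=m\geq1$, and let $k\geq1$. There is a closed hyperbolic 3--manifold $X$, with the same integral cohomology ring and the same quotient $\pi_1/(\pi_1)_{k+1}$ as $Y$, all of whose finite abelian covers have first Betti number $m$ and cut number $1$.
\end{theorem}

Let $L\subset Y$ be a link whose components are null-homologous and have pairwise linking numbers zero. Let $E$ be its exterior, with meridians $\mu_j$ and Seifert longitudes $\lambda_j$. In $H_1(E)$ the $\lambda_j$ vanish and the $\mu_j$ are linearly independent. Let $Y_N$ be the filling of $E$ along the curves $\mu_j\lambda_j^N$, and let $\Gamma$ be $\pi_1(Y)$ modulo the normal closure of the components of $L$. The groups $H_1(Y)$, $H_1(Y_N)$ and $H_1(\Gamma)$ are all the same quotient $H$ of $H_1(E)$.

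\begin{proposition}\label{filling}
Suppose that $\beta_1(Y)=m\geq1$ and that $H^1(\Gamma;\C_\chi)=0$ for every nontrivial character $\chi$ of $H$ of finite order. Then for all but finitely many integers $N$, every finite abelian cover of $Y_N$ has first Betti number $m$ and cut number $1$.
\end{proposition}

\begin{proof}
All characters in this proof are nontrivial and of finite order. First fix $\chi$. For $\alpha\in H^1(E;\C_\chi)$, let $y$ and $z$ be the vectors of its values on the $\mu_j$ and on the $\lambda_j$. If $y=z=0$, then $\alpha$ comes from $\Gamma$, so $\alpha=0$. The class $\alpha\cup\overline\alpha$ vanishes on $[\partial E]$, which says that $\langle y,z\rangle$ is real. Hence the linear map $\alpha\mapsto y+\nu z$ is injective when $\nu\in\C$ is not real. Its minors are polynomials in $\nu$, so it is injective for all but finitely many $\nu$. For $\nu=N$ its kernel is $H^1(Y_N;\C_\chi)$. This group therefore vanishes for all but finitely many $N$.

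We must make the exceptional set independent of $\chi$. Take a presentation of $\pi_1(E)$ with $n$ generators and add the relators $\mu_j\lambda_j^N$. Since $\mu_j$ and $\lambda_j$ are trivial in $H$, the Fox matrix over $\Z H$ has the form $M_0+NM_1$. So its minors of size $n-1$ are supported in a finite set $S\subset H$ independent of $N$. Moreover $H^1(Y_N;\C_\chi)=0$ exactly when one of these minors is nonzero at $\chi$.

We use a theorem of Mann \cite{Ma}. Suppose that $\sum_{i=1}^rc_i\zeta_i=0$, where the $c_i$ are nonzero integers and the $\zeta_i$ are roots of unity, and that no proper nonempty subsum vanishes. Then the order of each $\zeta_i/\zeta_j$ divides the product of the primes up to $r$.

Let $D$ be the product of the primes up to $|S|$. Define the \emph{type} of $\chi$ to be the set of triples $(g,h,\chi(gh^{-1}))$ with $g,h\in S$ and $\chi(gh^{-1})^D=1$. There are finitely many types. If an element of $\Z H$ supported in $S$ vanishes at $\chi$, split it into minimal subsums vanishing at $\chi$. By Mann's theorem each of these vanishes at every character of the same type. So whether $H^1(Y_N;\C_\chi)$ vanishes depends only on $N$ and the type of $\chi$.

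Apply the first paragraph to one character of each type. For all but finitely many $N$ we get $H^1(Y_N;\C_\chi)=0$ for all $\chi$. Every finite abelian cover of $Y_N$ then has first Betti number $m$.

For such an $N$, let $G=\pi_1(Y_N)$ and let $P\supset[G,G]$ have finite index. Suppose that $P$ maps onto $F(2)$, and let $\psi\colon P\to\Z$ be the composition with an epimorphism $F(2)\to\Z$. The injection $H^1(G;\Q)\to H^1(P;\Q)$ is onto, so $\psi$ vanishes on $[G,G]$. Thus $\psi^{-1}(m\Z)$ defines a finite abelian cover of $Y_N$. But it maps onto a free group of rank $m+1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
Choose $L$ so that its components normally generate $\pi_1(Y)_{k+1}$, and change crossings to make the linking numbers zero. Then $\Gamma$ is nilpotent, so its finite index subgroups all have first Betti number $m$. The hypothesis of Proposition \ref{filling} follows. It remains to compare $Y_N$ with $Y$, which is a standard argument for surgeries of this kind (compare \cite{CGO}).

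Let $\pi=\pi_1(E)$ and let $W$ be the normal closure of the $\mu_j$. The $\mu_j$ generate $W/[\pi,W]$ and are independent in $H_1(E)$, so $W\cap[\pi,\pi]=[\pi,W]$. Each $\lambda_j$ lies in both $\pi_{k+1}W$ and $[\pi,\pi]$, hence in $\pi_{k+1}[\pi,W]$. In $\pi_1(Y_N)/\pi_1(Y_N)_{k+1}$, the relations $\mu_j=\lambda_j^{-N}$ show that $W$ and $[\pi,W]$ have the same image. By nilpotence this image is trivial. So the quotient is $\pi/\pi_{k+1}W=\Gamma$.

The map $E\to K(\Gamma,1)$ can be taken constant on $\partial E$. Extend it by constants to $Y$ and to $Y_N$. Both extensions induce isomorphisms on $H_1$ and $H^1$, and they send the fundamental classes to the same $\sigma\in H_3(\Gamma)$. Identify $H^2$ with $H_1$ by duality. In both manifolds the product $H^1\times H^1\to H_1$ is then $(\alpha,\alpha')\mapsto(\alpha\cup\alpha')\cap\sigma$, and the product $H^1\times H_1\to\Z$ is evaluation. So the cohomology rings are isomorphic.
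\end{proof}

\begin{corollary}\label{bundles}
For every $g\geq2$ and $1\leq m\leq2g+1$ there is a closed surface bundle over $S^1$ with fiber of genus $g$, all of whose finite abelian covers, itself included, have first Betti number $m$ and cut number $1$.
\end{corollary}

\begin{proof}
Let $Y$ be a bundle with fiber $\Sigma$ of genus $g$ whose monodromy acts on $H_1(\Sigma)$ by a sum of blocks
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$,
with fixed subgroup of rank $m-1$. View $\Sigma$ as a $4g$--gon with opposite sides identified. The $2g$ loops joining midpoints of opposite sides generate $\pi_1(\Sigma)$, and any two cross once. So each of their commutators is freely homotopic to a separating simple curve. Let $L$ consist of these curves, placed in distinct fibers. They bound disjoint subsurfaces of the fibers, so $Y_N$ is again a bundle, obtained by inserting Dehn twists in the monodromy.

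Here $\Gamma=H_1(\Sigma)\rtimes\Z$. Let $\chi\neq1$ have finite order. If $\chi$ is nontrivial on $H_1(\Sigma)$, this normal subgroup has no cohomology with coefficients in $\C_\chi$, so neither does $\Gamma$. Otherwise $H^1(\Gamma;\C_\chi)$ is an eigenspace of the monodromy for a root of unity other than $1$, and is zero. So Proposition \ref{filling} applies.
\end{proof}

\begin{remark}
We have not proved that conclusion (2) of Theorem \ref{main} can be added to Theorem \ref{ring}. Also, the examples of Cochran and Masters with $\beta_1=2,3$ gain no Betti number in any finite \emph{solvable} cover. Our methods do not decide whether this can happen when $\beta_1\geq4$.
\end{remark}

\end{document}
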